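\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Fb}{\mathbf F}
\newcommand{\ab}{\mathbf a}
\newcommand{\jb}{\mathbf j}
\newcommand{\vb}{\mathbf v}
\newcommand{\Fab}{\mathbf F_{\rm AB}}
\newcommand{\En}{\mathrm E}
\newcommand{\Ea}{\mathrm E_{\rm AB}}
\newcommand{\lab}{\lambda_{\rm AB}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Uniform Aharonov--Bohm limits]{Uniform Aharonov--Bohm limits and the onset of superconductivity in the Ginzburg--Landau model}
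\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study a simply connected superconductor $\Omega$ in a magnetic field supported in a disc of radius $\ep$. The Ginzburg--Landau ground state energy converges to that of the Aharonov--Bohm model uniformly in the flux and in the profile of the field. The largest error is $(2\pi+o(1))/|\ln\ep|$, and we compute the first correction. For the limiting model with $\kappa|\Omega|\le2\pi$, superconducting solutions exist exactly when $\kappa^2$ exceeds the lowest eigenvalue, and $2\pi$ is optimal. In every domain we determine the threshold up to an absolute factor. This answers a question of Kachmar and Pan. Finally, we locate the Little--Parks transitions of a thin solenoid over the whole range of fluxes.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In the Little--Parks experiment \cite{LP}, a superconductor enters and leaves the normal state repeatedly as the flux grows. Ginzburg--Landau theory accounts for this in samples with holes \cite{BR,HHOO} and in discs under non-uniform fields \cite{FP}. Kachmar and Pan \cite{KP} found the effect in every simply connected sample, for a field concentrated in a small disc. They proved that, at each fixed flux, the ground state energy tends to that of the Aharonov--Bohm model as the disc shrinks. Their result has no rate, and the admissible radius depends on the flux. They also gave a sufficient condition for the normal state and asked for its sharp form.

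The closest later work is by Kachmar and Sundqvist \cite{KS}, who keep the support of the field fixed and let the flux tend to infinity. They obtain a periodic effective energy, up to $o(1)$, and infinitely many oscillations when $\kappa$ lies below an unspecified fraction of the linear threshold. For the linear operator in the plane, the thin solenoid limit at fixed flux was studied by Tamura \cite{T}.

Here we treat shrinking supports with no restriction on the flux or on the profile of the field, and we obtain the optimal rate. We then answer the question on the normal state, and combine the two results to describe the oscillations.

\subsection{The functional}
Throughout, $\Omega\subset\R^2$ is a bounded, simply connected $C^2$ domain containing $0$. We write $D_r=\{|x|<r\}$ and $\nabla_\Ab=\nabla-i\Ab$, and $\theta$ is the polar angle. Given $\kappa>0$ and an applied potential $\Fb$, set
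\[
\cE_\Fb(\psi,\ab)=\int_\Omega\Big(|\nabla_{\Fb+\ab}\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4+|\curl\ab|^2\Big)dx .
\]
Let $\En(\Fb)$ be the infimum over $\psi\in H^1_\Fb(\Omega)$ (see Section~\ref{s:space}) and $\ab\in H^1(\Omega;\R^2)$. This is the functional of \cite{KP}, with the intensity absorbed into the potentials. Critical points are taken in the gauge $\operatorname{div}\ab=0$, $\nu\cdot\ab|_{\partial\Omega}=0$. They are \emph{normal} if $\psi\equiv0$ and \emph{superconducting} otherwise.

\subsection{The Aharonov--Bohm potential and thin solenoids}
Let $\Fab(x)=(-x_2,x_1)/(2\pi|x|^2)$. For $h\in\R$ put
\[
\Ea(h)=\En(h\Fab),\qquad \alpha_n=\Big|n-\frac h{2\pi}\Big|,\qquad \alpha=\alpha(h)=\min_{n\in\Z}\alpha_n\in[0,\tfrac12].
\]
An \emph{$(\ep,h)$-solenoid} is a field $\Fb\in H^1_{\rm loc}(\R^2;\R^2)$ equal to $h\Fab$ outside $D_\ep$. Every magnetic field in $L^2$ with support in $\overline{D_\ep}$ and flux $h$ has such a potential. The \emph{magnetic step} is $h\Fb_\ep$, where $\Fb_\ep=\min(1,|x|^2/\ep^2)\Fab$, and we write $\En_\ep(h)=\En(h\Fb_\ep)$.

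\subsection{From thin solenoids to Aharonov--Bohm}
For $0<\ep<1$ define
\[
\delta=\delta(\alpha,\ep)=\frac{2\alpha}{\ep^{-2\alpha}-1}=\alpha\big(\coth(\alpha|\ln\ep|)-1\big),\qquad \delta(0,\ep)=\frac1{|\ln\ep|}.
\]
This function decreases in $\alpha$, so $\ep\le\delta\le1/|\ln\ep|$ for $\alpha\le\frac12$. By \cite[Thm.~1.1]{KP}, $\En_\ep(h)\to\Ea(h)$ for each fixed $h$. Our first theorem makes this uniform and sharp.

\begin{thm}\label{t:unif}
There are $C,\ep_0>0$, depending only on $\kappa$ and $\Omega$, such that
\begin{equation}\label{e:unif}
|\En(\Fb)-\Ea(h)|\le C\,\delta(\alpha(h),\ep)
\end{equation}
for all $\ep<\ep_0$, all $h\in\R$ and all $(\ep,h)$-solenoids $\Fb$. Moreover,
\begin{equation}\label{e:sup}
\lim_{\ep\to0}\ |\ln\ep|\,\sup_{h\in\R}|\En_\ep(h)-\Ea(h)|=2\pi ,
\end{equation}
and the limit is the same if the supremum also runs over all $(\ep,h)$-solenoids.
\end{thm}

The first correction involves two objects. One is the following quadratic form on the unit circle, which depends on neither $\kappa$ nor $\Omega$:
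\[
K_\Fb[g]=\min_{u|_{\partial D_1}=g}\int_{D_1}|\nabla_\Fb u|^2dx-2\pi\sum_n\alpha_n|g_n|^2,\qquad g=\sum_n g_ne^{in\theta}.
\]
The other is the leading coefficient of a critical point of $\cE_{h\Fab}$ at the pole,
\[
c(\psi)=\lim_{s\to0}s^{-\alpha}\psi(s,\cdot)=\sum_{n:\,\alpha_n=\alpha}c_n(\psi)e^{in\theta}.
\]
The limit exists in $L^2(\mathbb S^1)$ by Lemma~\ref{l:pole}.

\begin{thm}\label{t:corr}
The expansions in (1) and (2) are uniform over all $(\ep,h)$-solenoids $\Fb$.
\begin{enumerate}
\item Fix $h_0\in\R$. As $\ep\to0$, uniformly in $h\in h_0+2\pi\Z$,
\[
\En(\Fb)=\Ea(h)+\inf_\psi K_\Fb[c(\psi)]+o(\delta),
\]
where $\psi$ runs over the minimizers of $\cE_{h\Fab}$.
\item As $(\ep,\alpha(h))\to(0,0)$, with $n$ the integer nearest to $h/2\pi$,
\[
\En(\Fb)=\Ea(h)+K_\Fb[e^{in\theta}]+o(\delta).
\]
\item For the step, let
\[
\mu_n=\min_{f(1)=1}\int_0^1\Big(|f'|^2+\big(n-\tfrac h{2\pi}s^2\big)^2\frac{|f|^2}{s^2}\Big)s\,ds .
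\]
For fixed $h\notin2\pi\Z$,
\[
\lim_{\ep\to0}\frac{\En_\ep(h)-\Ea(h)}{\ep^{2\alpha}}=4\pi\alpha\inf_\psi\sum_{n:\,\alpha_n=\alpha}\frac{\mu_n-\alpha}{\mu_n+\alpha}|c_n(\psi)|^2 .
\]
Also, $\En_\ep(h)-\Ea(h)\sim2\pi\delta$ as $(\ep,\alpha(h))\to(0,0)$, uniformly in $|h|>\pi$.
\end{enumerate}
\end{thm}

Thus the order $\delta$ in \eqref{e:unif} is attained for all small $\alpha$. For general $\alpha$ we do not decide whether the coefficient in (3) can vanish when $\Ea(h)<0$.

\subsection{Onset of superconductivity}
Let $\lab(h)$ be the infimum of $\|\nabla_{h\Fab}u\|^2_{L^2(\Omega)}/\|u\|^2_{L^2(\Omega)}$ over $H^1_{h\Fab}(\Omega)$. We use two thresholds:
\begin{align*}
\kappa_s(h)&=\inf\{\kappa>0:\ \cE_{h\Fab}\text{ has a superconducting critical point}\},\\
\kappa_c(h)&=\inf\{\kappa>0:\ \Ea(h)<0\}.
\end{align*}
Testing with a small multiple of a ground state gives $\kappa_s^2\le\kappa_c^2\le\lab$. According to \cite[Thm.~1.2]{KP}, $\kappa_s^2\ge\lab/(1+C_*(\Omega))$ for an explicit $C_*(\Omega)>0$. In \cite[Rem.~1.3]{KP} it is asked whether the exact threshold is $k_*(\Omega)\lab(h)$ for a constant $k_*(\Omega)$ independent of $h$.

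\begin{thm}\label{t:exact}
If $\kappa|\Omega|\le2\pi$, then $\cE_{h\Fab}$ has a superconducting critical point if and only if $\kappa^2>\lab(h)$. Furthermore,
\begin{equation}\label{e:exact}
\kappa_s(h)^2=\kappa_c(h)^2=\lab(h)\qquad\text{whenever}\quad\alpha(1+\alpha)|\Omega|\le2\pi .
\end{equation}
This covers all $h$ when $|\Omega|\le8\pi/3$. In neither hypothesis can $2\pi$ be replaced by a larger number.
\end{thm}

\begin{thm}\label{t:large}
Let $k(h)$ denote either $\kappa_s(h)$ or $\kappa_c(h)$. There is an absolute constant $C$ such that, for every $\Omega$ and every $h\notin2\pi\Z$,
\begin{equation}\label{e:two}
C^{-1}\le k(h)^2\Big(\frac1{\lab(h)}+|\Omega|\ln(e+|\Omega|)\Big)\le C .
\end{equation}
For the dilated samples $R\Omega$, as $R\to\infty$ and uniformly in $h$,
\begin{equation}\label{e:dil}
k(h)^2=\frac{2\pi\alpha}{R^2|\Omega|\,(1+\alpha\ln R)}\Big(1+O\big((\ln R)^{-1/2}\big)\Big).
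\end{equation}
\end{thm}

\begin{rem}
These theorems answer the question. By \eqref{e:exact} for small $\alpha$, the only possible value of $k_*(\Omega)$ is $1$. This value is correct if $|\Omega|\le8\pi/3$. For $R\Omega$ with $R$ large no such constant exists, because $\lab$ scales like $R^{-2}$ and so $\kappa_c(\pi)^2/\lab(\pi)\to0$. In that case the best constant in \cite[Thm.~1.2]{KP} is of order $1/\ln R$, whereas $(1+C_*(R\Omega))^{-1}$ is of order $R^{-4}$.
\end{rem}

\subsection{Oscillations over the whole range of fluxes}
In \cite[Thm.~1.7]{KP}, transitions are found at $h=\pi n$ for $\kappa^2<\lab(\pi)/(1+C_*(\Omega))$ and for $\ep$ small depending on $n$. The next theorem treats all fluxes at once, in the optimal range of $\kappa$.

\begin{thm}\label{t:osc}
Both $\Ea(h)$ and $\kappa_c(h)^2$ are concave, non-decreasing functions of $\alpha(h)^2$. For $0<\kappa<\kappa_c(\pi)$ there is a unique $\alpha_\kappa\in(0,\frac12)$ with $\kappa_c(2\pi\alpha_\kappa)=\kappa$. In each case below there is $\ep_0>0$ such that the conclusion holds for all $\ep<\ep_0$, all $h\in\R$ and all $(\ep,h)$-solenoids $\Fb$.
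\begin{enumerate}
\item Let $\kappa<\kappa_c(\pi)$ and $\eta>0$. The minimizers of $\cE_\Fb$ are superconducting if $\alpha(h)\le\alpha_\kappa-\eta$, and normal if $\alpha(h)\ge\alpha_\kappa+\eta$.
\item Let $\kappa>\kappa_c(\pi)$. The minimizers of $\cE_\Fb$ are superconducting.
\item Let $\beta\le\frac12$ and suppose that $\kappa<\kappa_s$ on the set $\{\alpha\ge\beta\}$. All critical points of $\cE_\Fb$ are normal if $\alpha(h)\ge\beta$.
\end{enumerate}
\end{thm}

\section{The variational space and its critical points}\label{s:space}

\subsection{The space}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. On the circle, $\|g\|^2=\frac1{2\pi}\int_0^{2\pi}|g|^2d\theta$, and $u(s)$ denotes the trace $\theta\mapsto u(s,\theta)$.

The space $H^1_\Fb(\Omega)$ consists of the $\psi\in L^2(\Omega;\mathbb C)$ with $\nabla_\Fb\psi\in L^2$, derivatives being taken in $\Omega\setminus\{0\}$. The diamagnetic inequality $|\nabla|\psi||\le|\nabla_{\Fb+\ab}\psi|$ holds and $|\psi|\in H^1(\Omega)$ \cite[Sec.~2]{KP}. Smooth functions vanishing near $0$ are dense in $H^1_{h\Fab}(\Omega)$. To see this, truncate the modulus, multiply by a logarithmic cut-off and mollify. If $\psi$ is bounded, the approximations are uniformly bounded.

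A gauge transformation and Fourier series give the inequality of Laptev and Weidl \cite{LW}: for a real function $\beta$ on the circle with mean $\bar\beta$,
\begin{equation}\label{e:LW}
\|g'-i\beta g\|\ge\dist(\bar\beta,\Z)\,\|g\| .
\end{equation}
In particular $\psi/|x|\in L^2(\Omega)$ if $\psi\in H^1_{h\Fab}(\Omega)$ and $\alpha>0$.

Multiplication by $e^{in\theta}$ and the map $(\psi,\ab)\mapsto(\bar\psi,-\ab)$ show that $\Ea$, $\lab$, $\kappa_s$ and $\kappa_c$ depend only on $\alpha$. By \cite[Thm.~1.4]{KP}, $0<\lab(h)\le\lab(\pi)$ when $\alpha>0$. We also have
\begin{equation}\label{e:lam}
\lab(h)\le\frac{2\pi\alpha(1+\alpha)}{|\Omega|}\le\frac{3\pi\alpha}{|\Omega|}.
\end{equation}
Indeed, take $h=2\pi\alpha$ and $u=|x|^\alpha$. Then $|\nabla_{h\Fab}u|^2=2\alpha^2|x|^{2\alpha-2}$ is radially decreasing and $u^2$ is increasing. So the Rayleigh quotient is at most its value on the centred disc of area $|\Omega|$, which gives \eqref{e:lam}. This is Weinberger's argument; see \cite{CPS} for the sharp inequality.

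\subsection{A priori bounds}
Let $\Fb$ be a solenoid or $h\Fab$. We use the following facts from \cite[Secs.~3 and 4]{KP} and \cite[Ch.~10]{FH}. Minimizers exist. For a critical point, put $\Ab=\Fb+\ab$, $b=\curl\ab$ and $\jb_\Ab=\im(\bar\psi\nabla_\Ab\psi)$. Then $|\psi|\le1$, $b\in H^1_0(\Omega)$, and
\begin{equation}\label{e:GL}
-\nabla_\Ab^2\psi=\kappa^2(1-|\psi|^2)\psi,\qquad-\nabla^\perp b=\jb_\Ab,
\end{equation}
with the magnetic Neumann condition, where $\nabla^\perp=(-\partial_2,\partial_1)$. Testing with $\psi$ gives
\begin{equation}\label{e:Q}
Q:=\|\nabla_\Ab\psi\|_2^2=\kappa^2\int_\Omega|\psi|^2(1-|\psi|^2)\,dx\le\frac{\kappa^2|\Omega|}4 .
\end{equation}
Hence $\|\nabla b\|_2^2\le Q$. It follows that $\ab$ is bounded in $H^1(\Omega)$ and in $H^2_{\rm loc}(\Omega)$, independently of $\Fb$.

\subsection{Compactness}
\begin{lem}\label{l:comp}
Let $\Fb_j$ be $h_j\Fab$, or an $(\ep_j,h_j)$-solenoid with $\ep_j\to0$. Assume that $h_j-2\pi m_j\to h_*$ with $m_j\in\Z$, and let $(\psi_j,\ab_j)$ be critical points of $\cE_{\Fb_j}$. Along a subsequence, $\ab_j\to\ab_*$ in $L^4$ and locally uniformly, and $e^{-im_j\theta}\psi_j\to\psi_*$ in $L^4(\Omega)$ and weakly in $H^1$ away from $0$. The limit is a critical point of $\cE_{h_*\Fab}$, and the following hold.
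\begin{enumerate}
\item If the $(\psi_j,\ab_j)$ are minimizers, so is $(\psi_*,\ab_*)$.
\item If $\psi_j\not\equiv0$ for all $j$ and $\psi_*\equiv0$, then $\kappa^2\ge\lab(h_*)$.
\end{enumerate}
\end{lem}
\begin{proof}
Outside $D_{\ep_j}$, multiplication by $e^{-im_j\theta}$ turns $\Fb_j$ into $(h_j-2\pi m_j)\Fab$. The a priori bounds give the convergences, and lower semicontinuity gives $\psi_*\in H^1_{h_*\Fab}(\Omega)$. The first equation in \eqref{e:GL} passes to the limit against test functions vanishing near $0$, and these are dense. The currents are bounded in $L^2(\Omega)$ and converge weakly away from $0$, so the second equation passes to the limit as well.

For (1), lower semicontinuity gives $\cE_{h_*\Fab}(\psi_*,\ab_*)\le\liminf\En(\Fb_j)$. Trial states $(e^{im_j\theta}u,\ab)$, with $u$ vanishing near $0$, give $\limsup\En(\Fb_j)\le\Ea(h_*)$.

For (2), note that $\ab_*=0$ by \eqref{e:GL}. The functions $u_j=\psi_j/\|\psi_j\|_2$ satisfy $\|\nabla_{\Fb_j+\ab_j}u_j\|_2\le\kappa$. So $|u_j|$ is bounded in $H^1$ and in $L^4$, and no $L^2$ mass is lost at $0$. A subsequence of $e^{-im_j\theta}u_j$ therefore converges in $L^2(\Omega)$ to some $u$ with $\|u\|_2=1$ and $\|\nabla_{h_*\Fab}u\|_2\le\kappa$.
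\end{proof}

\section{Critical points with the Aharonov--Bohm potential}

In this section $\Fb=h\Fab$ with $h=2\pi\alpha$ and $0<\alpha\le\frac12$. The constants $C$ are absolute.

\subsection{The induced field}
If $\Phi(w)=\sum_k\phi_kw^k$ maps $D_1$ conformally onto $\Omega$, then
\begin{equation}\label{e:area}
|\Phi(D_s)|=\pi\sum_k k|\phi_k|^2s^{2k}\le s^2|\Omega|\qquad(0<s<1).
\end{equation}
Let $G$ be the Dirichlet Green function of $-\Delta$ in $\Omega$. Choosing $\Phi(0)=x$, we obtain the classical bound $|\{G(x,\cdot)>\tau\}|\le e^{-4\pi\tau}|\Omega|$ (see \cite{B}). Integration in $\tau$ gives
\begin{equation}\label{e:green}
\|G(x,\cdot)\|_2^2\le\frac{|\Omega|}{8\pi^2},\qquad
\int_\omega G(x,y)\,dy\le\frac{|\Omega|s^2}{4\pi}\Big(1+2\ln\frac1s\Big)\quad\text{if }|\omega|\le s^2|\Omega| .
\end{equation}

\begin{lem}\label{l:field}
Every critical point satisfies
\begin{gather}
\Big|\int_\omega b\,dx\Big|\le\frac{Q|\Omega|s^2}{4\pi}\Big(1+2\ln\frac1s\Big)\quad\text{if }|\omega|\le s^2|\Omega|,\ 0<s<1,\label{e:flux}\\
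Q\ge\Big(1-\frac{Q|\Omega|}{4\pi^2}\Big)\|\nabla_\Fb\psi\|_2^2.\label{e:stab}
\end{gather}
\end{lem}
\begin{proof}
Let $J_\Ab=2\im\big(\overline{(\partial_1-iA_1)\psi}\,(\partial_2-iA_2)\psi\big)$, so that $|J_\Ab|\le|\nabla_\Ab\psi|^2$. For smooth $\psi$ vanishing near $0$ one has the standard identity $\curl\jb_\Ab=J_\Ab-|\psi|^2b$. By density, for our bounded $\psi$ and all real $\varphi\in H^1_0\cap L^\infty$,
\begin{equation}\label{e:jac}
-\int_\Omega\jb_\Ab\cdot\nabla^\perp\varphi=\int_\Omega(J_\Ab-|\psi|^2b)\varphi,\qquad
-\int_\Omega\jb_\Fb\cdot\nabla^\perp\varphi=\int_\Omega J_\Fb\,\varphi .
\end{equation}
Given a real $g\in L^2$, let $\varphi\in H^1_0$ solve $-\Delta\varphi+|\psi|^2\varphi=g$. The maximum principle gives $|\varphi(x)|\le\int G(x,y)|g(y)|\,dy$. By \eqref{e:GL} and \eqref{e:jac},
\[
\Big|\int_\Omega bg\Big|=\Big|\int_\Omega J_\Ab\varphi\Big|\le Q\sup_x\int_\Omega G(x,y)|g(y)|\,dy .
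\]
The choice $g=\mathbf 1_\omega$ gives \eqref{e:flux}, and $g=b$ gives $\|b\|_2\le Q(|\Omega|/8\pi^2)^{1/2}$.

Write $\ab=\nabla^\perp\xi$ with $\xi\in H^1_0$ and $\Delta\xi=b$. By \eqref{e:green} again, $\|\xi\|_\infty\le Q|\Omega|/8\pi^2$. Using the second identity in \eqref{e:jac}, we get
\[
Q=\|\nabla_\Fb\psi\|_2^2+2\int_\Omega J_\Fb\,\xi+\|\ab\psi\|_2^2\ge(1-2\|\xi\|_\infty)\|\nabla_\Fb\psi\|_2^2 .\qedhere
\]
\end{proof}

\subsection{Bounds on the thresholds}
Set
\[
N=\ln(e+|\Omega|),\qquad T=\frac{|\Omega|}{2\pi}\Big(\frac1\alpha+\frac N2\Big).
\]

\begin{prop}\label{p:low}
We have $\kappa_s(h)^{-1}\le(1+CN^{-1/2})\sqrt T+C\lab(\pi)^{-1/2}$.
\end{prop}
\begin{proof}
We prove this bound for $\kappa^{-1}$ whenever there is a superconducting critical point $(\psi,\ab)$. If $\kappa^2|\Omega|>4\pi\alpha$, then $\kappa^{-2}\le T$ and we are done. Otherwise $Q\le\pi\alpha$ by \eqref{e:Q}. Let $\Phi:D_1\to\Omega$ be conformal with $\Phi(0)=0$, and let $f=|\psi|\circ\Phi$.

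\emph{Step 1. The flux is not screened near the pole.}
Put $s_0=e^{-N/2}/N$ and $\ell=\ln(1/s_0)$. Then $|\Omega|s_0^2\le N^{-2}$ and $1+2\ell\le3N$. For $s\le s_0$, \eqref{e:area} and \eqref{e:flux} give $|\int_{\Phi(D_s)}b|\le3\alpha/(4N)$. So the circulation of $\Ab$ along $\partial\Phi(D_s)$, divided by $2\pi$, is at distance at least $\tilde\alpha=\alpha(1-\frac1{8N})$ from $\Z$.

Let $\bar f(s)$ be the mean of $f$ on $\partial D_s$. Conformal invariance of the kinetic energy, the diamagnetic inequality in the radial direction, \eqref{e:LW} and Jensen's inequality give
\[
\frac Q{2\pi}\ge\int_0^{s_0}\Big(s\bar f'^2+\frac{\tilde\alpha^2}s\bar f^2\Big)ds+\int_{s_0}^1s\bar f'^2ds
\ge\tilde\alpha\bar f(s_0)^2+\frac{(\bar f(1)-\bar f(s_0))^2}\ell .
\]
In the last step we used $\liminf_{s\to0}\bar f(s)=0$. Thus $m=\bar f(1)$ satisfies $m^2\le\frac Q{2\pi}(\tilde\alpha^{-1}+\ell)$.

\emph{Step 2. The deviation from $m$.}
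The function $g=f-m$ has zero mean on $\partial D_1$, so $\|g\|^2_{H^1(D_1)}\le CQ$. The pull-back of $\Fab$ by $\Phi$ is $\Fab+\nabla\chi$, where $\chi=\frac1{2\pi}\arg(\Phi(w)/w)$ is smooth. Use $(e^{i\pi\chi}|w|g)\circ\Phi^{-1}$ as a trial state for $\lab(\pi)$:
\[
\lab(\pi)\int_{D_1}|w|^2g^2|\Phi'|^2\le\int_{D_1}\Big(|\nabla(|w|g)|^2+\frac{g^2}4\Big)\le CQ .
\]
On $D_{1/2}$ the mean value inequality gives $|\Phi'|^2\le4|\Omega|/\pi$, and $|\Omega|\le C/\lab(\pi)$ by \eqref{e:lam}. Hence $\||\psi|-m\|_2^2\le CQ/\lab(\pi)$.

\emph{Step 3.} By \eqref{e:Q},
\[
\frac{\sqrt Q}\kappa\le\|\psi\|_2\le\sqrt Q\,\bigg(\sqrt{\frac{|\Omega|}{2\pi}\Big(\frac1{\tilde\alpha}+\ell\Big)}+\frac C{\sqrt{\lab(\pi)}}\bigg).
\]
In particular $Q>0$. Divide by $\sqrt Q$ and recall that $\ell=N/2+\ln N$.
\end{proof}

\begin{prop}\label{p:up}
We have $\kappa_c(h)^2\le(1+CN^{-1/2})/T$.
\end{prop}
\begin{proof}
For bounded $N$ this follows from \eqref{e:lam}, so let $N$ be large. Define $R$ by $\pi R^2=|\Omega|$, and put $\ell=\ln(R/N)=N/2+O(\ln N)$ and $q=2\pi\alpha/(1+\alpha\ell)$.

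We cancel the flux by $\ab=-h\Fb_N$, the step of radius $N$. Then $\|\curl\ab\|_2^2\le4\pi\alpha^2/N^2\le2q/N$. The total potential vanishes outside $D_N$ and has modulus at most $\alpha/|x|$ inside. Take
\[
f=\frac{(|x|/N)^\alpha}{1+\alpha\ell}\quad\text{for }|x|\le N,\qquad f=1-\frac{\alpha\ln_+(R/|x|)}{1+\alpha\ell}\quad\text{for }|x|\ge N .
\]
Integrating over $\R^2$ gives $\|\nabla_{\Fb+\ab}f\|_2^2\le(2\pi\alpha+2\pi\alpha^2\ell)/(1+\alpha\ell)^2=q$. Also $1\ge f\ge1-\ell^{-1}\ln_+(R/|x|)$ everywhere, and $\int_{\R^2}\ln_+(R/|x|)\,dx=|\Omega|/2$. Since $f^2\ge2f-1$, we get $\|f\|_2^2\ge|\Omega|(1-1/\ell)$. With $t=N^{-1/2}$,
\[
\cE_\Fb(\sqrt t f,\ab)\le t\Big(q(1+2t)-\kappa^2|\Omega|\big(1-\tfrac1\ell-\tfrac t2\big)\Big).
\]
This is negative once $\kappa^2>(1+CN^{-1/2})/T$.
\end{proof}

\subsection{Removing the vortices}
Call $(f,\varphi,\ab)$ \emph{admissible} if $f\ge0$ is Lipschitz and vanishes near $0$, $\varphi\in W^{1,1}_{\rm loc}(\Omega;\R)$, $\ab\in H^1(\Omega;\R^2)$, and $Y$ below is finite:
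\[
X=\|\nabla f\|_2^2,\quad Y=\|f(\nabla\varphi-2\pi\Fab-\ab)\|_2^2+\|\curl\ab\|_2^2,\quad Z=\|f\|_2^2-\tfrac12\|f\|_4^4 .
\]

\begin{prop}\label{p:red}
For $0\le\alpha\le\frac12$ we have $\Ea(2\pi\alpha)=\inf(X+\alpha^2Y-\kappa^2Z)$, the infimum being over all admissible triples.
\end{prop}
The proof uses the continuous max-flow min-cut duality of Strang \cite{St}.
\begin{proof}
The configuration $(fe^{i\alpha\varphi},\alpha\ab)$ has energy $X+\alpha^2Y-\kappa^2Z$, which gives one inequality. For $\alpha=0$ both sides equal $-\kappa^2|\Omega|/2$, so let $\alpha>0$.

It suffices to treat a dense set of configurations. Let $\psi_0$ and $\ab$ be smooth on $\R^2$, with $\psi_0=0$ near $0$. Let $\chi\ge0$ be smooth, zero near $0$ and equal to $1$ on $\operatorname{supp}\psi_0$. Let $z\ne0$ be a regular value of $\psi_0$, and put $u=\psi_0-z$. By Sard's theorem $z$ can be taken arbitrarily small, so the pairs $(\chi u,\ab)$ are dense. The function $u$ has finitely many zeros in $\overline\Omega$, all non-degenerate. With $f=\chi|u|$,
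\[
\vb=\im(\nabla u/u)-h\Fab-\ab\in L^1(\Omega),\qquad|\nabla_{\Fb+\ab}(\chi u)|^2=|\nabla f|^2+f^2|\vb|^2 .
\]

Let $b=\curl\ab$, and let $\zeta\in C_c^\infty(\Omega;\R)$ with $\zeta(0)>0$. For almost every $t\in(0,\zeta(0))$, the set $\{\zeta>t\}$ is smooth and its boundary avoids the zeros of $u$. The circulation of $\vb$ along this boundary, plus $\int_{\{\zeta>t\}}b$, belongs to $2\pi\Z-h$. Its modulus is therefore at least $2\pi\alpha=h$. By the coarea formula, applied to $\pm\zeta$,
\[
h|\zeta(0)|\le\int_\Omega\big(|\vb||\nabla\zeta|+|b||\zeta|\big)dx\qquad\text{for all }\zeta\in C_c^\infty(\Omega;\R).
\]
Apply the Hahn--Banach theorem in $L^1(|\vb|dx;\R^2)\times L^1(|b|dx)$. It provides $\vb'$ and $b'$ with $|\vb'|\le|\vb|$, $|b'|\le|b|$ and $h\zeta(0)=\int(\vb'\cdot\nabla^\perp\zeta-b'\zeta)$ for all $\zeta$.

Choose $\ab'\in H^1$ with $\curl\ab'=b'$. Then $\vb'+h\Fab+\ab'$ is curl-free in $\Omega$, so it equals $\nabla\varphi$ for some $\varphi\in W^{1,1}_{\rm loc}$. The triple $(f,\varphi/\alpha,\ab'/\alpha)$ is admissible, and $\alpha^2Y=\|f\vb'\|_2^2+\|b'\|_2^2$. Hence $X+\alpha^2Y-\kappa^2Z\le\cE_\Fb(\chi u,\ab)$.
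\end{proof}

\section{Minimizers with a thin solenoid}

In this section $\Fb$ is an $(\ep,h)$-solenoid, and the constants $C$ depend only on $\kappa$ and $\Omega$. At $\alpha=0$, formulas are understood by continuity.

\subsection{Magnetic harmonic extensions}
For $r>\ep$ and $g\in H^{1/2}(\mathbb S^1)$, let $\cH_rg$ minimize $\int_{D_r}|\nabla_\Fb u|^2$ subject to $u(r)=g$. The minimizer is unique, by the diamagnetic and Poincar\'e inequalities. Truncating the modulus does not raise the energy, so $|\cH_rg|\le\sup|g|$. The corresponding extension for $h\Fab$ is
\[
(\cH^0_rg)(s)=\sum_ng_n(s/r)^{\alpha_n}e^{in\theta},
\]
with energy $2\pi\sum\alpha_n|g_n|^2$. Let $K_r[g]$ be the energy of $\cH_rg$ minus that of $\cH^0_rg$, and let $K_r(\cdot,\cdot)$ be the associated Hermitian form. Thus $K_1=K_\Fb$.

\begin{lem}\label{l:harm}
Let $\ep<r<\rho\le1$.
\begin{enumerate}
\item $|K_r(g,g')|\le2\pi\,\delta(\alpha,\ep/r)\|g\|\|g'\|$. This also holds for $r=1$.
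\item $\|(\cH_\rho g)(s)\|\le2(s/\rho)^\alpha\|g\|$ for $\ep\le s\le\rho$.
\item $\|(\cH_\rho g-\cH^0_\rho g)(r)\|\le3\,(\delta/r)\,(r/\rho)^\alpha\|g\|$, where $\delta=\delta(\alpha,\ep)$.
\item $K_1[g]=K_r\big((\cH_1g)(r),(\cH^0_1g)(r)\big)$ for trigonometric polynomials $g$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $L=\ln(r/\ep)$. Discard the energy in $D_\ep$ for a lower bound. For an upper bound, impose $u=0$ in $D_\ep$, as in \cite{KS}. Separation of variables in the annulus gives
\begin{equation}\label{e:brack}
\sum_n\alpha_n\tanh(\alpha_nL)|g_n|^2\le\frac1{2\pi}\int_{D_r}|\nabla_\Fb\cH_rg|^2\le\sum_n\alpha_n\coth(\alpha_nL)|g_n|^2 .
\end{equation}
We conclude because $1-\tanh\le\coth-1$ and $x\mapsto x(\coth(xL)-1)$ is decreasing.

(2) Let $u=\cH_\rho g$ and $y(s)=\|u(s)\|^2$. Green's formula and \eqref{e:brack} at radius $s$ give
\[
sy'(s)=\frac1\pi\int_{D_s}|\nabla_\Fb u|^2\ge2\alpha\tanh\big(\alpha\ln(s/\ep)\big)\,y(s).
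\]
So $\|u(s)\|/\cosh(\alpha\ln(s/\ep))$ is non-decreasing, which implies the claim.

(3) The difference $V$ of the two extensions solves $\nabla^2_{h\Fab}V=0$ for $\ep<|x|<\rho$. It satisfies $V(\rho)=0$ and, by (2), $\|V(\ep)\|\le3(\ep/\rho)^\alpha\|g\|$. The $n$th Fourier coefficient of $V(r)$ is that of $V(\ep)$ multiplied by $\sinh(\alpha_n\ln\frac\rho r)/\sinh(\alpha_n\ln\frac\rho\ep)$. This factor decreases in $\alpha_n$. Hence
\[
\|V(r)\|\le3\Big(\frac r\rho\Big)^\alpha\frac{r^{-2\alpha}-\rho^{-2\alpha}}{\ep^{-2\alpha}-\rho^{-2\alpha}}\|g\| .
\]
The last quotient increases with $\rho$. At $\rho=1$ it equals $\delta(\alpha,\ep)/\delta(\alpha,r)\le\delta/r$.

(4) Let $u=\cH_1g$ and $v=\cH_1^0g$. For $\ep<s\le1$ we have $K_s(u(s),v(s))=\int_{\partial D_s}(\bar v\,\partial_\nu u-u\,\partial_\nu\bar v)$. By Green's formula in the annulus, this does not depend on $s$.
\end{proof}

\subsection{Behaviour near the pole}
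Fix $r_0\le1$ with $\overline{D_{r_0}}\subset\Omega$. Here and in the proofs of Theorems~\ref{t:unif} and~\ref{t:corr}, we replace each critical point by the gauge equivalent pair $(e^{-i\ab(0)\cdot x}\psi,\ab-\ab(0))$. This changes neither $c(\psi)$ nor the convergence statements of Lemma~\ref{l:comp}. Since $H^2\subset C^{0,1/2}$, we now have
\begin{equation}\label{e:a}
|\ab(x)|\le C|x|^{1/2}\quad\text{in }D_{r_0}.
\end{equation}
Let $P$ be the orthogonal projection onto the span of the $e^{in\theta}$ with $\alpha_n=\alpha$.

\begin{lem}\label{l:pole}
Let $(\psi,\ab)$ be a critical point of $\cE_\Fb$. For $\ep<s\le\rho\le r_0$,
\begin{equation}\label{e:pole}
\|\psi(s)-(\cH_\rho\psi(\rho))(s)\|\le Cs^\alpha\rho^{1/2},\qquad\|\psi(s)\|\le Cs^\alpha .
\end{equation}
For critical points of $\cE_{h\Fab}$ the same holds with $\cH^0_\rho$ and all $0<s\le\rho$. In that case $c(\psi)$ exists, lies in the range of $P$, and satisfies
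\begin{equation}\label{e:c}
\|c(\psi)-\rho^{-\alpha}P\psi(\rho)\|\le C\rho^{1/2}.
\end{equation}
\end{lem}
\begin{proof}
Since $\operatorname{div}\ab=0$, we have
\[
-\nabla_\Fb^2\psi=\kappa^2(1-|\psi|^2)\psi-2i\ab\cdot\nabla_\Fb\psi-|\ab|^2\psi,
\]
and the right side is bounded by $C$ in $L^2(D_{r_0})$. Let $\rho_k=2^{-k}\rho$, and let $k_0$ be such that $\rho_{k_0+1}<s\le\rho_{k_0}$. For $k\le k_0$ put $w_k=\psi-\cH_{\rho_k}\psi(\rho_k)$, which vanishes on $\partial D_{\rho_k}$.

Test the equation with $w_k$ and apply the Poincar\'e inequality to $|w_k|$. This gives $\|\nabla_\Fb w_k\|_{L^2(D_{\rho_k})}\le C\rho_k$. Integrating $\nabla|w_k|$ along rays, we get $\|w_k(\sigma)\|\le C\rho_k$ for $\rho_{k+1}\le\sigma\le\rho_k$. In $D_{\rho_{k_0}}$,
\[
w_0=w_{k_0}+\sum_{k<k_0}\cH_{\rho_{k+1}}\big(w_k(\rho_{k+1})\big).
\]
By Lemma~\ref{l:harm}(2) and $\alpha\le\frac12$, we obtain $\|w_0(s)\|\le Cs^\alpha\sum_k\rho_k^{1-\alpha}\le Cs^\alpha\rho^{1/2}$. This is the first bound in \eqref{e:pole}. The second follows by taking $\rho=r_0$.

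The same proof applies to $h\Fab$. There $s^{-\alpha}(\cH^0_\rho g)(s)\to\rho^{-\alpha}Pg$ as $s\to0$, so
\[
\limsup_{s\to0}\|s^{-\alpha}\psi(s)-\rho^{-\alpha}P\psi(\rho)\|\le C\rho^{1/2}.
\]
As $\rho$ is arbitrary, $s^{-\alpha}\psi(s)$ is Cauchy as $s\to0$, and the remaining claims follow.
\end{proof}

\subsection{Comparison of the energies}
From now on $r=\delta^{3/4}$, so that $\ep^{3/4}\le r\le|\ln\ep|^{-3/4}$. We take $\ep$ so small that $e\ep<r<r_0$. Since $1-x^4\le4(1-x)$ on $[0,1]$,
\[
r^{2\alpha}\delta(\alpha,\ep/r)=\frac{2\alpha\ep^{2\alpha}}{1-(\ep/r)^{2\alpha}}\le\frac{2\alpha\ep^{2\alpha}}{1-\ep^{\alpha/2}}\le4\delta .
\]
Lemma~\ref{l:harm}(1) therefore gives
\begin{equation}\label{e:K}
r^{2\alpha}|K_r(g,g')|\le8\pi\delta\,\|g\|\|g'\| .
\end{equation}

\begin{prop}\label{p:cmp}
If $(\psi,\ab)$ minimizes $\cE_\Fb$ and $(\psi^0,\ab^0)$ minimizes $\cE_{h\Fab}$, then
\[
K_r[\psi(r)]-C\delta^{9/8}\le\En(\Fb)-\Ea(h)\le K_r[\psi^0(r)]+C\delta^{9/8}.
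\]
\end{prop}
\begin{proof}
Let $u=\psi^0$ outside $D_r$ and $u=\cH_r\psi^0(r)$ inside. Then $|u|\le1$ and
\[
\int_{D_r}|\nabla_\Fb u|^2\le\int_{D_r}|\nabla_{h\Fab}\psi^0|^2+K_r[\psi^0(r)]\le C .
\]
By \eqref{e:a}, $\|\ab^0\|_{L^2(D_r)}\le Cr^{3/2}$. So including $\ab^0$ changes each of these two integrals by $O(r^{3/2})$. The potential terms in $D_r$ are $O(r^2)$, and all other terms of $\cE_\Fb(u,\ab^0)$ and $\cE_{h\Fab}(\psi^0,\ab^0)$ agree. As $r^{3/2}=\delta^{9/8}$, this proves the upper bound.

For the lower bound, exchange the two potentials and replace $\psi$ by $\cH^0_r\psi(r)$ in $D_r$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{t:corr}]
Let $\ep_j\to0$ and let $\Fb_j$ be $(\ep_j,h_j)$-solenoids. Write $h_j=2\pi m_j+h_j'$, where $h_j'=h_0$ in case (1) and $h_j'\to h_0:=0$ in case (2). It suffices to prove the expansion along a subsequence. We omit the index on $\alpha$, $\delta$, $r$ and $K$. For large $j$ the projection associated with $h_j$ is $P_j=e^{im_j\theta}Pe^{-im_j\theta}$, where $P$ is that of $h_0$. All modes outside its range have $\alpha_n\ge\alpha+\gamma$, for a fixed $\gamma>0$.

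\emph{Step 1.} Let $\psi_j$ be minimizers, either all for $\Fb_j$ or all for $h_j\Fab$. Let $\psi_*$ be a limit given by Lemma~\ref{l:comp}, and set $g_j=e^{im_j\theta}c(\psi_*)$. We claim that
\begin{equation}\label{e:claim}
K_r[\psi_j(r)]=K_1[g_j]+o(\delta).
\end{equation}
Fix $\rho\le r_0$. By \eqref{e:pole}, Lemma~\ref{l:harm}(3) with $\delta/r=\delta^{1/4}$, and the gap $\gamma$,
\[
r^{-\alpha}\psi_j(r)=\rho^{-\alpha}P_j\psi_j(\rho)+O(\rho^{1/2})+o(1)\quad\text{in }L^2(\mathbb S^1).
\]
The traces $e^{-im_j\theta}\psi_j(\rho)$ converge to $\psi_*(\rho)$ in $L^2$. Applying \eqref{e:c} to $\psi_*$, we find
\begin{equation}\label{e:gj}
\rho^{-\alpha}P_j\psi_j(\rho)=g_j+O(\rho^{1/2})+o(1).
\end{equation}
Since $\rho$ is arbitrary, $\|r^{-\alpha}\psi_j(r)-g_j\|\to0$. By \eqref{e:K}, $K_r[\psi_j(r)]=r^{2\alpha}K_r[g_j]+o(\delta)$.

On the other hand, $(\cH_1^0g_j)(r)=r^\alpha g_j$. So Lemma~\ref{l:harm}(3)--(4) and \eqref{e:K} give $K_1[g_j]=r^{2\alpha}K_r[g_j]+O(\delta^{5/4})$. This proves \eqref{e:claim}.

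\emph{Step 2.} In case (2), $\psi_*$ is a minimizer for zero flux, hence a constant of modulus one. So $K_1[g_j]=K_1[e^{im_j\theta}]$ for both types of sequences, and Proposition~\ref{p:cmp} gives (2).

In case (1), $e^{im_j\theta}\psi_*$ is a minimizer for $h_j\Fab$, with leading coefficient $g_j$. Taking for $\psi_j$ the minimizers for $\Fb_j$ gives the lower bound. For the upper bound, take minimizers $\psi_j$ for $h_j\Fab$ such that $K_1[c(\psi_j)]$ is within $\delta/j$ of the infimum. By \eqref{e:c} and \eqref{e:gj}, $\|c(\psi_j)-g_j\|\to0$. Lemma~\ref{l:harm}(1) then gives $K_1[g_j]=K_1[c(\psi_j)]+o(\delta)$, and Proposition~\ref{p:cmp} applies again.

\emph{Step 3.} For the step, $K_1$ is diagonal in the Fourier basis. Take a mode with $\alpha_n=\alpha$, with value $1$ on $\partial D_1$ and value $x$ on $\partial D_\ep$. With $L=|\ln\ep|$, its least energy divided by $2\pi$ is
\[
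\mu_nx^2+\alpha\coth(\alpha L)(1+x^2)-\frac{2\alpha x}{\sinh(\alpha L)}.
\]
Minimize over $x$, subtract $\alpha$, and use $\alpha\coth(\alpha L)=\alpha+\delta$. The result is
\[
K_1[e^{in\theta}]=2\pi\delta\,\frac{\mu_n-\alpha}{\mu_n+\alpha+\delta}.
\]
For fixed $\alpha>0$ we have $\delta\sim2\alpha\ep^{2\alpha}$, so (1) gives the first claim of (3). If $|h|>\pi$ and $\alpha_n=\alpha$, then $n\ne0$ and $|n-\frac h{2\pi}s^2|\ge\frac58$ for $s\le\frac12$. So $\mu_n$ is bounded below by a positive absolute constant, and (2) gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:unif}]
The bound \eqref{e:unif} follows from Proposition~\ref{p:cmp}, \eqref{e:pole} and \eqref{e:K}.

Consider any sequence of solenoids with $\ep\to0$. After extraction, $\alpha(h)$ converges. If its limit is positive, then $|\ln\ep|\,\delta\to0$ and \eqref{e:unif} applies. If the limit is zero, Theorem~\ref{t:corr}(2) and Lemma~\ref{l:harm}(1) give
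\[
|\En(\Fb)-\Ea(h)|\le(2\pi+o(1))\delta\le(2\pi+o(1))/|\ln\ep| .
\]
By Theorem~\ref{t:corr}(3), the step with $h=2\pi$ attains this bound asymptotically. This proves \eqref{e:sup}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exact}]
\emph{Step 1.} If $\kappa^2>\lab(h)$, the minimizers are superconducting. This settles the case $\alpha=0$, so let $h=2\pi\alpha$ with $\alpha>0$. Suppose that $\kappa|\Omega|\le2\pi$ and that $(\psi,\ab)$ is a superconducting critical point. Put $t=\|\psi\|_2^2/|\Omega|$.

The function $|\psi|$ is not constant, because $\psi/|x|\in L^2$. So $\|\psi\|_4^4>t\|\psi\|_2^2$, and \eqref{e:Q} gives
\[
Q<\kappa^2(1-t)\|\psi\|_2^2 .
\]
Thus $t<1$ and $Q|\Omega|/4\pi^2\le t\kappa^2|\Omega|^2/4\pi^2\le t$. By \eqref{e:stab},
\[
Q\ge(1-t)\lab(h)\|\psi\|_2^2 .
\]
Comparing the two bounds yields $\kappa^2>\lab(h)$.

If $\alpha(1+\alpha)|\Omega|\le2\pi$, then \eqref{e:lam} shows that every $\kappa\le\sqrt{\lab(h)}$ satisfies $\kappa|\Omega|\le2\pi$. This proves \eqref{e:exact}.

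\emph{Step 2. Optimality.} Fix $\sigma>1$. Let $h=2\pi\alpha$ and $\Omega=D_R$ with $\alpha|\Omega|=2\pi\sigma$, and let $\alpha\to0$. Since $\alpha_n\ge\alpha_0=\alpha$, there is a radial ground state $u\ge0$, which we normalize by $\|u\|_2^2=|\Omega|$. By \eqref{e:lam}, $\|\nabla u\|_2^2\le3\pi\alpha$. So $u(R\,\cdot)\to1$ in $L^4(D_1)$. The current of $u$ is $\jb=-\alpha u^2\mathbf e_\theta/|x|$. Take
\[
\ab=-\alpha|x|\Big(\frac12\ln\frac R{|x|}+\frac14\Big)\mathbf e_\theta,\qquad\text{so that}\quad\curl\ab=-\alpha\ln\frac R{|x|}.
\]
Then $\|\curl\ab\|_2^2=\alpha^2|\Omega|/2$ and $2\int\ab\cdot\jb=\alpha^2|\Omega|(1+o(1))$. At $\kappa^2=\lab(h)$,
\[
\cE_{h\Fab}(\sqrt t\,u,t\ab)=t^2\Big(\frac{\lab(h)}2\|u\|_4^4-2\int_\Omega\ab\cdot\jb+\|\curl\ab\|_2^2\Big)+t^3\|\ab u\|_2^2 .
\]
By \eqref{e:lam}, the bracket is at most $\pi\alpha(1-\sigma+o(1))$, which is negative for small $\alpha$. So the energy is negative for small $t$, and it stays negative for slightly smaller $\kappa$.

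Hence $\kappa_c(h)^2<\lab(h)$, although $\alpha(1+\alpha)|\Omega|=2\pi\sigma(1+\alpha)$ and $\sqrt{\lab(h)}\,|\Omega|\le2\pi\sqrt{\sigma(1+\alpha)}$. Both quantities can be made arbitrarily close to $2\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:large}]
By Proposition~\ref{p:low}, \eqref{e:lam} and $\lab(h)\le\lab(\pi)$, we have $\kappa_s^{-2}\le C(\lab(h)^{-1}+|\Omega|N)$. By Proposition~\ref{p:up} and $\kappa_c^2\le\lab$, we have $\kappa_c^2(\lab(h)^{-1}+|\Omega|N)\le C$. Since $\kappa_s\le\kappa_c$, this is \eqref{e:two}.

For $R\Omega$ we have $N/2=\ln R+O(1)$, and $\lab(\pi)^{-1}$ is a constant multiple of $R^2$. Thus $\lab(\pi)^{-1}=O(T/N)$, uniformly in $h$. The two propositions then give $k(h)^2=T^{-1}(1+O(N^{-1/2}))$, which is \eqref{e:dil}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:osc}]
By Proposition~\ref{p:red}, $\Ea=\inf(X+\alpha^2Y-\kappa^2Z)$ and $\kappa_c^2=\inf_{Z>0}(X+\alpha^2Y)/Z$. Both are infima of non-decreasing affine functions of $\alpha^2$, so they are concave and non-decreasing. Together with \eqref{e:lam}, this shows that $\kappa_c$ is continuous, vanishes at $\alpha=0$, and increases strictly in $\alpha$ until it reaches $\kappa_c(\pi)$. This gives the existence and uniqueness of $\alpha_\kappa$.

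Let $\beta=\alpha_\kappa-\eta$ in (1), where we may assume $\beta\ge0$, and let $\beta=\frac12$ in (2). Then $\kappa>\kappa_c(2\pi\beta)$, so $\Ea(2\pi\beta)<0$. For $\alpha(h)\le\beta$, Theorem~\ref{t:unif} gives $\En(\Fb)\le\Ea(2\pi\beta)+C/|\ln\ep|$. This is negative for small $\ep$, so the minimizers are superconducting.

Suppose that the second half of (1) fails. Then there are superconducting minimizers with $\ep_j\to0$ and $\alpha(h_j)\ge\alpha_\kappa+\eta$. Lemma~\ref{l:comp} gives a minimizer $(\psi_*,\ab_*)$ at a flux $h_*$ with $\kappa^2<\kappa_c(h_*)^2\le\lab(h_*)$, and part (2) of that lemma gives $\psi_*\not\equiv0$. Its energy is at most $0$, and $\int(|\psi_*|^2-\frac12|\psi_*|^4)>0$ because $|\psi_*|\le1$. So its energy is negative for every larger value of $\kappa$. Hence $\kappa_c(h_*)\le\kappa$, a contradiction.

If (3) fails, Lemma~\ref{l:comp} gives in the same way a superconducting critical point at a flux $h_*$ with $\kappa<\kappa_s(h_*)$. This contradicts the definition of $\kappa_s$.
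\end{proof}

\end{document}
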